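\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\occ}{\ensuremath{\mathrm{occ}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{frontmatter}
\title{Optimal Query Time for Lempel--Ziv Compressed Indexing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compressed index stores a string of length $n$ over an alphabet of size $\sigma$ so that the $\occ$ occurrences of a pattern of length $m$ can be reported quickly. Let $z$ be the size of the LZ77 parse of the string and $\delta\le z$ its substring complexity, and let $L=\lg\frac{n\lg\sigma}{\delta\lg n}$. We answer packed queries in the optimal time $O(1+m/\log_\sigma n+\occ)$ using
\begin{enumerate}
\item[(i)] $O(z(\lg(n/z)+\lg^\epsilon z))$ space, or
\item[(ii)] $O(\delta L^{1-\epsilon}\lg^\epsilon n)$ space,
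\end{enumerate}
for any constant $\epsilon>0$. Even for $O(m+\occ)$ time, the best earlier bound in these measures was $O(\delta L\lg^\epsilon n)$. If $\delta\le n^{1-\Omega(1)}$, then (ii) is the worst-case optimal space $O(\delta L)$, so time and space are optimal simultaneously. We also prove a cell-probe lower bound showing that the term $z\lg^{\Omega(1)}z$ in (i) is necessary. Hence optimal packed queries are possible in $O(z\lg(n/z))$ space exactly when $\lg(n/z)=(\lg n)^{\Omega(1)}$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In the \emph{compressed indexing problem} we must store a string $S$ of length $n$ in space close to its compressed size, and report on request the $\occ$ positions where a pattern $P$ of length $m$ occurs. Two standard measures of the compressed size of a repetitive string are the number $z$ of phrases in its LZ77 parse~\cite{ZL77} and its \emph{substring complexity} $\delta=\max_k d_k/k$, where $d_k$ counts the distinct substrings of length $k$. For an alphabet of size $\sigma$, put
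\[
b=\max\{1,\lfloor\log_\sigma n\rfloor\},\qquad L=\lg\frac{n}{\delta b},\qquad \rho=\frac{\lg n}{L},
\]
where $\lg x=\log_2\max\{x,2\}$. Then $\delta\le z$ and $\delta L=O(z\lg(n/z))$. Moreover, $\Omega(\delta L)$ words are needed in the worst case just to represent $S$~\cite{KNP23}.

LZ77-based indexing goes back to K\"arkk\"ainen and Ukkonen~\cite{KU96}. Improving on Gagie et al.~\cite{GGKNP14}, Bille, Ettienne, G{\o}rtz and Vildh{\o}j~\cite{BEGV18} gave several trade-offs, among them $O(m+\occ(\lg\lg n+\lg^\epsilon z))$ time in $O(z(\lg(n/z)+\lg^\epsilon z))$ space. Later indexes use locally consistent grammars~\cite{CE18,CEKNP21}. The best bounds are due to Kociumaka, Navarro and Olivares~\cite{KNO24}: $O(m+(1+\occ)\lg^\epsilon n)$ time in $O(\delta L)$ space, or $O(m+\occ)$ time in $O(\delta L\lg^\epsilon n)$ space. Kosolobov~\cite{Kos26} recently obtained the first of these query times with an index that can be built in compressed space. All these results pay a growing factor, either on every occurrence or on the whole space.

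A pattern can be packed into $O(1+m/b)$ words, so the best possible query time is $O(1+m/b+\occ)$. We call this time \emph{word-optimal}. It has been achieved in space bounded in terms of the number of runs in the Burrows--Wheeler transform~\cite{GNP20}, but not by any of the indexes above.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$ and every string over an alphabet of size $\sigma\le n^{O(1)}$, there is an index that reports the occurrences of a packed pattern in worst-case time
\begin{enumerate}
\item[(i)] $O(1+m/b+\occ)$ using $O(z(\lg(n/z)+\lg^\epsilon z))$ space, or
\item[(ii)] $O(1+m/b+\occ)$ using $O(\delta L\rho^\epsilon)$ space, or
\item[(iii)] $O(m/b+(1+\occ)\lg\rho)$ using $O(\delta L\lg\rho)$ space, or
\item[(iv)] $O(m/b+(1+\occ)\rho^\epsilon)$ using $O(\delta L)$ space.
\end{enumerate}
\end{theorem}

Part (i) keeps the space of the trade-off of Bille et al.\ quoted above and makes the time optimal. Parts (ii) and (iv) improve the two bounds of~\cite{KNO24}, replacing $\lg n$ by $\rho$ and $m$ by $m/b$. If $\delta\le n^{1-\Omega(1)}$ then $\rho=O(1)$, and we get word-optimal time in the optimal space $O(\delta L)$. For every string, $O(\delta\lg n)$ space suffices for word-optimal time.

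One would like word-optimal time in $O(\delta L)$ space, or at least in $O(z\lg(n/z))$ space, for all strings. We show that this is impossible.

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that the following holds in the cell-probe model with cells of $\Theta(\lg n)$ bits. Let $\sqrt n\le\zeta\le n/\lg n$ and $1\le t\le\lg n$. Consider a deterministic index for the binary strings of length $n$ with $z\le\zeta$. If every query with $m\le c\lg n$ and $\occ=1$ makes at most $t$ probes, then the worst-case number of cells is
\[
\Omega\bigl(\zeta\,(\lg n)^{1/(2t+2)}/t^2\bigr).
\]
\end{theorem}

A word-optimal index has $t=O(1)$. So for $\zeta\le n/\lg n$, the two theorems show that the strings with at most $\zeta$ phrases have a word-optimal index of $O(\zeta\lg(n/\zeta))$ words \emph{if and only if} $\lg(n/\zeta)=(\lg n)^{\Omega(1)}$. Also, every binary string has $\delta L=O(n/\lg n)$, so $\rho^\epsilon$ in (ii) cannot be replaced by $\rho^{o(1)}$.

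Two cases are not settled here. Thm.~\ref{thm:lower} does not exclude the slower time $O(m+\occ)$ in $O(\delta L)$ space for all strings. It also does not exclude word-optimal time in that space when $(\lg n)^{\Omega(1)}\le L=o(\lg n)$.

Our index treats each scale of pattern lengths separately. At each scale a query reduces to one range reporting query on $O(\delta)$ points. A long pattern gives us time to use a range tree of large degree, which is shallow and hence needs little space. For (i), all large scales share a single grid of $O(z)$ points.

Several ingredients are adapted from earlier work. Our anchors combine minimizers~\cite{SWA03} with the treatment of periodicity in string synchronizing sets~\cite{KK19}, whose $\delta$-compressed form appears in~\cite{KK23}. Counting leftmost occurrences is from~\cite{KNP23}, and extraction follows block trees~\cite{BT21}. Skipping non-branching paths while listing occurrences is as in~\cite{CEKNP21}. Lemma~\ref{lem:trace} is a mixed-radix version of the skipping technique of~\cite{GV05,CLP11}. The lower bound follows the plan of Gr{\o}nlund and Larsen~\cite{GL16} for ball inheritance: reveal the popular cells and sample the others. Kempa and Kociumaka~\cite{KK26} recently transferred that bound to suffix array access. An index need not support such access, and we give a direct proof for pattern queries.

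\section{Preliminaries}

We work on a word RAM with $w=\Theta(\lg n)$ bits per word and count space in words. Strings are indexed from $0$, and $S[i,j)=S[i]\cdots S[j-1]$. The alphabet is $\{1,\dots,\sigma\}$ with $\sigma\ge2$, and we pad $S$ by setting $S[i]=0$ outside $[0,n)$. Strings are packed with $\lceil\lg(\sigma+1)\rceil$ bits per character. The first or last mismatch of two strings of length $\ell$ can then be found in $O(1+\ell/b)$ time. We assume that $n$ is large and $\epsilon\le1/2$.

A \emph{level} is a power of two $\tau\le n$. Let $\beta=\Theta(b)$ be the largest level not exceeding $\max\{1,b/4\}$.

\subsection{Dictionaries and Prefix Search}

Dictionaries on keys of $O(1)$ words take linear space and constant time~\cite{FKS84}. For longer keys of a common length $\ell$, we store Karp--Rabin fingerprints~\cite{KR87} of their word sequences, chosen to be distinct on the keys. This takes $O(1)$ words per key. A lookup takes $O(1+\ell/b)$ time and is correct if its argument is a key.

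A \emph{weak prefix search} in a sorted set of strings returns the range of ranks of the strings that begin with the query. The answer is arbitrary if there are none.

\begin{lemma}[Belazzougui et al.~\cite{BBPV10}]\label{lem:weak}
For a prefix-free set of $k$ bit strings of length at most $\ell$, weak prefix search with a query of $\ell'$ bits can be supported
(a) in $O(\ell'/w+\lg\ell')$ time using $O(k\lg\ell)$ bits, or
(b) in $O(1+\ell'/w)$ time using $O(k\ell^{1/c}\lg\ell)$ bits, for any constant $c\ge1$.
\end{lemma}

Some of our procedures are only guaranteed to work when $P$ occurs in $S$. If such a procedure exceeds its time bound, fails a lookup that should succeed, or produces an index out of range, we report that $P$ does not occur.

\subsection{Range Reporting}

\begin{lemma}[Alstrup et al.~\cite{ABR00}, Chan et al.~\cite{CLP11}]\label{lem:range}
For $N$ points in $[0,n]^2$ and any constant $\eta>0$, the $k$ points in a query rectangle can be reported in
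(a) $O(\lg\lg n+k)$ time using $O(N\lg^\eta n)$ space,
(b) $O((1+k)\lg\lg n)$ time using $O(N\lg\lg n)$ space, or
(c) $O((1+k)\lg^\eta n)$ time using $O(N)$ space.
\end{lemma}

\subsection{Runs}

A \emph{$\tau$-run} is an interval $[s,e)\subseteq[0,n)$ of length at least $\tau$ such that $S[s,e)$ has smallest period $p\le\tau/3$ and this period extends in neither direction. Its \emph{endpoints} are $s$ and $e$, and its \emph{root} is the least rotation of $S[s,s+p)$. A \emph{run} is a $\tau$-run for some level $\tau$.

We use the following standard consequences of the periodicity lemma~\cite{FW65}. Each occurrence of a string of length at least $\tau$ with smallest period $p\le\tau/3$ lies in exactly one run of period $p$, and this is a $\tau$-run. The occurrences of the root in a run are spaced exactly $p$ apart. Two $\tau$-runs overlap in fewer than $2\tau/3$ positions, so an interval of length $O(\tau)$ meets $O(1)$ of them.

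\subsection{LZ77 and Substring Complexity}

Each LZ77 phrase consists of a possibly empty \emph{copied part} $[s,e)$ and one further position. The copied part has a \emph{shift} $\Delta>0$ with $S[s,e)=S[s-\Delta,e-\Delta)$.

Bille et al.~\cite{BEGV18} compute any character of $S$, or the fingerprint of any substring, in $O(\lg(n/z))$ time using $O(z\lg(n/z))$ space. Choose a fingerprint function with no collisions among equally long substrings. Binary search then gives the longest common prefix or suffix of two substrings of $S$ in $O(\lg^2n)$ time. We call this an \emph{LCE query}.

A \emph{$\tau$-block} is a set $[k\tau,(k+1)\tau)\cap[0,n)$. It is \emph{marked} if it meets the leftmost occurrence of a substring of length at most $64\tau$, or contains one of the first or last $64\tau$ positions. Let $\delta_\tau=\min\{\delta,n/\tau,\sigma^{64\tau}\}$.

\begin{lemma}\label{lem:marked}
There are $O(\delta_\tau)$ marked $\tau$-blocks, and $\sum_\tau\delta_\tau=O(\delta L)$.
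\end{lemma}
\begin{proof}
The bounds $O(n/\tau)$ and $O(\sigma^{64\tau})$ are immediate. Let block $k$ be marked and at distance more than $130\tau$ from both ends of $S$. The $\tau$ intervals of length $130\tau$ that start in block $k-65$ all contain a leftmost occurrence, so they are leftmost occurrences themselves. Hence there are at most $d_{130\tau}/\tau\le130\delta$ such blocks.

If $\delta\le\sqrt n$ then $L=\Theta(\lg n)$, and the bound on the sum follows. Otherwise the levels $\tau\le b/128$ contribute $O(\sqrt n)=O(\delta)$, the levels $\tau\ge n/\delta$ contribute $O(\delta)$, and $O(L)$ levels remain.
\end{proof}

\begin{lemma}\label{lem:extract}
Using $O(\delta L)$ space, any interval of length $O(\tau)$ that is covered by marked $\tau$-blocks can be extracted in $O(1+\tau/b)$ time.
\end{lemma}
\begin{proof}
Keep the marked blocks in a dictionary, and store their contents if $\tau\le\beta$. For $\tau>\beta$, take the string covered by a marked block and its successor, and store the position of its leftmost occurrence. That occurrence is covered by marked $(\tau/2)$-blocks. To extract an interval of length at most $\tau$, translate it to this occurrence, halve it, and recurse. The recursion has $O(1+\tau/\beta)$ nodes.
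\end{proof}

\section{Anchors}

For each level $\tau$, order the distinct substrings of length $\tau$ uniformly at random. A \emph{$\tau$-window} is an unpadded substring $W$ of length $2\tau$. Its \emph{grams} are the strings $W[j,j+\tau)$ for $0\le j<\tau$. The \emph{outcome} of $W$ is defined as follows.
\begin{enumerate}
\item If $W$ has a period at most $\tau/3$, it is \emph{periodic}. The outcome consists of its smallest period, an identifier of its root, and an offset at which the root occurs.
\item Otherwise, if some gram has a period at most $\tau/3$, extend the first such gram maximally within $W$, keeping its smallest period. The outcome is an endpoint $a(W)\notin\{0,2\tau\}$ of the extension.
\item Otherwise the outcome is the offset $a(W)$ of the smallest gram in the random order, the leftmost one in case of ties.
\end{enumerate}
The set $A_\tau\subseteq[0,n]$ of \emph{anchors} consists of the endpoints of all $\tau$-runs and the positions $i+a(S[i,i+2\tau))$ for all non-periodic windows. For $\tau=1$ we take $A_1=[0,n)$.

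The \emph{context} of $c\in A_\tau$ is the padded string $S[c-8\tau,c+8\tau)$. This string determines whether $c$ is an anchor, so every occurrence of a context is centered at an anchor. Let $N_\tau$ be the number of distinct contexts of level $\tau$. Let $\Lambda_\tau$ consist of $n$ and the anchors of $A_\tau$ in marked $\tau$-blocks.

\begin{lemma}\label{lem:sparse}
A fixed interval of length $O(\tau)$ contains $O(1)$ elements of $A_\tau$ in expectation. Moreover, $N_\tau\le|\Lambda_\tau|$ and $\E|\Lambda_\tau|=O(\delta_\tau)$.
\end{lemma}
\begin{proof}
The interval contains $O(1)$ endpoints of $\tau$-runs, and these include the anchors from case~2. Let $h=\lfloor\tau/3\rfloor$. If $c$ is chosen in case~3, then the grams starting in $[c-h,c]$, or those starting in $[c,c+h]$, have no period at most $\tau/3$, and the gram at $c$ is the smallest of them. Such grams are pairwise distinct, since two equal ones would have a period at most $h$. So $c$ is chosen with probability at most $2/(h+1)\le6/\tau$.

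The leftmost occurrence of a context is centered in $\Lambda_\tau$. The remaining claims follow from Lemma~\ref{lem:marked}.
\end{proof}

\subsection{Data Structure}

The \emph{start table} stores every window of every level $\tau\le\beta$, with its outcome and its reverse. Its size is $O(\delta b)$, and also $O(\sqrt n)$ if $b\ge4$. Distinguishing $\delta\le\sqrt n$ from $\delta>\sqrt n$ shows that this is $O(\delta L)$.

For each level $\tau$, a dictionary stores the outcomes of the $2\tau$-windows centered at elements of $A_\tau$. It has at most $N_\tau$ keys.

\subsection{Finding an Anchor}

\begin{lemma}\label{lem:walk}
Given a string $V$ of length $4\tau$ that occurs in $S$, in $O(1+\tau/b)$ time we can find either an offset $x\in[0,4\tau)$ with $i+x\in A_\tau$ for every occurrence $i$ of $V$, or a periodic $\tau$-window in $V$ together with its outcome.
\end{lemma}
\begin{proof}
We go through the levels $\tau'$ from $\min\{\tau,\beta\}$ up to $\tau$. We maintain an offset $x$ with $|x-2\tau|<2\tau'$ in one of two states. Either $i+x\in A_{\tau'}$ for every occurrence $i$, or $V[x-\tau',x+\tau')$ is a periodic window with known outcome. We start by looking up the window centered at $2\tau$ in the start table.

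To advance to level $2\tau'\le\tau$, let $W=V[x-2\tau',x+2\tau')$. This lies inside $V$. In the first state $W$ is a dictionary key, and its outcome gives the new state. In the second state we extend the known period in both directions within $W$. If it covers $W$, we keep $x$ and the root. Otherwise we move $x$ to an endpoint of the extension strictly inside $W$. In every occurrence of $V$ this is an endpoint of a run of length at least $2\tau'$ and period at most $\tau'/3$, so it lies in $A_{2\tau'}$.

A step moves $x$ by at most $2\tau'$. It takes $O(\tau'/b)$ time because $\tau'\ge\beta$, and these times form a geometric sum.
\end{proof}

The \emph{level of a pattern} $P$ is the largest level $\tau\le\max\{1,m/4\}$, so $m<8\tau$. (If $m>n$ there is nothing to report.) A \emph{cut} of $P$ is an offset $q\in[0,m)$ with $i+q\in A_\tau$ for every occurrence $i$ of $P$.

If $\tau=1$ then $0$ is a cut. Otherwise we apply Lemma~\ref{lem:walk} to $P[0,4\tau)$. If it returns a periodic window, we extend the period within $P$. An endpoint of the extension strictly inside $P$ is a cut. Thus, if $P$ occurs, in $O(1+m/b)$ time we reach one of two cases:
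\begin{description}
\item[Cut case.] We know a cut $q$.
\item[Periodic case.] $P$ has smallest period $p\le\tau/3$, and we know its root and the offset $a<p$ at which the root occurs in $P$.
\end{description}

\section{From Hits to Occurrences}

A \emph{framed run} is the string $S[s-1,e+1)$ for a run $[s,e)$. Its level is the largest $\tau$ for which $[s,e)$ is a $\tau$-run, so its length is at most $2\tau+1$. In its leftmost occurrence we have $s\in\Lambda_\tau$. The distinct contexts and framed runs of all levels are the \emph{landmarks}. By Lemmas~\ref{lem:marked} and~\ref{lem:sparse} their expected number is $O(\delta L)$. We store the leftmost position of every landmark and of every root.

We now define the \emph{hits} of a pattern $P$ of level $\tau$. In the cut case, they are the contexts of level $\tau$ that contain $P$ at offset $8\tau-q$, and each comes with this one offset. In the periodic case, they are the framed runs that have the root of $P$ and contain $P$ within the run. Each comes with all offsets of $P$ within the run, which form an arithmetic progression. In both cases a hit is longer than $P$.

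\begin{lemma}\label{lem:hits}
Adding an offset of a hit to the position of an occurrence of that hit gives an occurrence of $P$. Every occurrence of $P$ arises in exactly one such way.
\end{lemma}
\begin{proof}
The first claim holds by definition. In the cut case, an occurrence $i$ arises from the context of $i+q$ and from no other. In the periodic case, it arises from the unique run of period $p$ that contains it.
\end{proof}

In particular, there are at most $\occ$ hits.

\subsection{Periodic Patterns}

\begin{lemma}\label{lem:periodic}
In the periodic case the $k$ hits can be found in $O(1+m/b+k)$ time, using $O(1)$ additional words per framed run.
\end{lemma}
\begin{proof}
We first verify that $P$ has period $p$ and that $P[a,a+p)$ equals the claimed root, which we extract by Lemma~\ref{lem:extract}. After this check the procedure is correct whether or not $P$ occurs.

Describe a run with this root by the offset $h<p$ of its first root occurrence and by $g$, its length minus $h$. The first possible offset of $P$ in the run is $h-a$ if $h\ge a$, and $h-a+p$ otherwise. So the run gives a hit exactly when $g\ge m-a$ in the first case, and $g\ge m-a+p$ in the second. Its progression of offsets is computed in constant time.

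For each root, sort the framed runs by $h$ and build a linear-space, constant-time range maximum structure~\cite{GBT84} on their values $g$. Once the list is split at $a$, recursive range maximum queries report the hits in $O(1+k)$ time. To split it, we keep the nonzero words of the bit vector of the values $h$ in a dictionary. Then $O(1+p/w)$ lookups find the least $h\ge a$, and a second dictionary gives its first position in the list.
\end{proof}

\subsection{Listing the Occurrences of a Landmark}

\begin{lemma}\label{lem:list}
Using $O(\delta L)$ expected space, the occurrences of any landmark can be listed in time linear in their number.
\end{lemma}
\begin{proof}
A landmark that occurs once stores its position. This covers all landmarks that contain padding. Every other landmark $F$ is treated as a pattern during preprocessing, and we store its hits. By Lemma~\ref{lem:hits}, recursing on every hit and offset lists each occurrence of $F$ once. The recursion terminates because lengths increase.

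Call a landmark a \emph{relay} if it has a single hit with a single offset. Each relay points directly to the first non-relay that it leads to, with the accumulated offset. With relays skipped, every internal node of the recursion has at least two children. This gives the time bound. It remains to count the stored hits.

\emph{Hits that are contexts.} Let $F$ be a landmark of level $\tau$. Its level as a pattern is at most $4\tau$, so its hits have length at most $64\tau$. The leftmost occurrence of a hit therefore gives an occurrence of $F$ in marked $\tau$-blocks, and different hits give different occurrences. Charge the hit to the center of this occurrence if $F$ is a context, and to the start of the run if $F$ is a framed run. The charged position is in $\Lambda_\tau$, and for each of the two types it determines $F$. So there are at most $2\sum_\tau|\Lambda_\tau|$ such hits.

\emph{Hits that are framed runs.} Here $F$ has a period $p'\le|F|/12$. It cannot be a framed run itself. If it were, the period of the run would divide $p'$ by the periodicity lemma, and would then extend into the frame. So $F$ is a context, say of level $\tau$.

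Fix a framed run $F'$ of period $p$ that is a hit of $F$. As a pattern, $F$ has level $4\tau$, so $p\le4\tau/3$. Also $p>\tau/3$. Otherwise $F$ would lie inside one $\tau$-run, and its center could be neither an endpoint of a $\tau$-run nor an anchor from case~3. Thus only $O(1)$ levels $\tau$ are possible for $F'$. By periodicity, $F$ starts at one of the first $p$ positions of a fixed occurrence of the run. Its center is then an anchor in a fixed interval of length $p=O(\tau)$. By Lemma~\ref{lem:sparse}, $F'$ is stored $O(1)$ times in expectation.
\end{proof}

\section{Context Search}\label{sec:context}

It remains to find the hits in the cut case. Fix a level $\tau$, and write $N=N_\tau$ and $\mu=1+\tau/b=\Theta(1+m/b)$. The level is \emph{short} if $\mu\le\lg\lg n$, \emph{long} if $\mu>\lg^6n$, and \emph{medium} otherwise. Let $\eta=\epsilon/2$.

For any $P$ and $q$, the structures below return exactly the $k$ contexts that contain $P$ at offset $8\tau-q$. In particular they return nothing if $P$ does not occur.

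\subsection{Following Items Through a Radix Sort}

\begin{lemma}\label{lem:trace}
Suppose a list of $N\le n+1$ items goes through $D$ passes, each a stable sort by an $f$-bit key. Let $r_1,\dots,r_h$ be positive integers with product at least $D$, each declared \emph{fast} or \emph{slow}. Put
\[
\alpha'=\sum_{i\text{ fast}}r_i+\sum_{i\text{ slow}}1,\qquad t'=\sum_{i\text{ fast}}1+\sum_{i\text{ slow}}r_i.
\]
Using $O(N+h+\alpha'ND(f+\lg\lg n)/\lg n)$ words, we can find the item with a given rank after a given number $u$ of passes in $O(t')$ time.
\end{lemma}
\begin{proof}
A \emph{jump} from $u$ to $u'>u$ maps ranks after $u$ passes to ranks after $u'$ passes. It amounts to one stable sort by keys of $f'=(u'-u)f$ bits, and it can be evaluated in constant time from $O(N(f'+\lg w))$ bits. Indeed, if $N\le2^{f'}w$ we store the new ranks. Otherwise we divide the list into chunks of $2^{f'}w$ items. For each chunk and key value, we store the new rank of the first item of the chunk with that key, using $O(N)$ bits in total. Each item stores its key and the number of earlier items in its chunk with the same key.

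Let $R_0=1$ and $R_i=r_1\cdots r_i$. Stage $i$ takes $u$ from a multiple of $R_{i-1}$ to the least positive multiple of $R_i$ that is at least $u$, or to $D$ if that comes first. Once $u=D$ we read the item from an array.

A fast stage stores a direct jump from each multiple of $R_{i-1}$. These jumps span $O(r_iD)$ passes in total. A slow stage stores only the jumps between consecutive multiples of $R_{i-1}$, which span $O(D)$ passes, and follows at most $r_i$ of them. The jumps of a stage are padded to equal size and stored consecutively, so they need no pointers.
\end{proof}

\subsection{Short Levels}

\begin{lemma}\label{lem:short}
A short level can be searched in $O(\mu+k)$ time using $O(N\lg^\eta n)$ space.
\end{lemma}
\begin{proof}
Sort the contexts by their right halves. Then apply $D=8\tau$ passes, where pass $u$ uses the character at offset $8\tau-u$. After $q$ passes the contexts $F$ are sorted by $F[8\tau-q,16\tau)$.

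For every $q<8\tau$ and every $F$, concatenate $q$, this suffix of $F$, and the rank of $F$ after $q$ passes, writing the numbers with fixed width. Build Lemma~\ref{lem:weak}(b) on these $8\tau N$ strings of $O(\mu\lg n)$ bits. Build Lemma~\ref{lem:trace} with $c$ fast stages of ratio $\lceil D^{1/c}\rceil$. We have $\tau\le\mu\lg n$ and $Df=O(\mu\lg n)$, so both structures fit in $O(N\lg^\eta n)$ words if $c$ is a large constant.

A query searches for $q$ followed by $P$. Subtracting $qN$ gives a range of ranks after $q$ passes. We retrieve the first context in the range and compare it with $P$, using Lemma~\ref{lem:extract}. If they disagree there are no hits. Otherwise the range is correct, and we retrieve its contexts in constant time each.
\end{proof}

\subsection{Reduction to Range Reporting}\label{sec:grid}

The following standard reduction works at every level. Represent each context by a point $(x,y)$. Here $x$ is the rank of its reversed left half and $y$ is the rank of its right half, with ties broken by appended identifiers. Build Lemma~\ref{lem:weak}(a) on both sets of strings, using $O(N)$ words.

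A query first reverses $P$, chunk by chunk through the start table, or directly if $m<8$. It then searches for the reverse of $P[0,q)$ and for $P[q,m)$, and verifies each answer by extracting the first string in the range. In $O(\mu+\lg\lg n)$ time we either learn that there are no hits or obtain a rectangle whose points are exactly the hits.

By Lemma~\ref{lem:range}(a), a medium level can therefore be searched in $O(\mu+k)$ time using $O(N\lg^\eta n)$ space.

\subsection{Long Levels}

\begin{lemma}\label{lem:long}
Let $(\alpha,t)$ be one of $(\rho^\epsilon,1)$, $(\lg\rho,\lg\rho)$ and $(1,\rho^\epsilon)$. A long level can be searched in $O(\mu+kt)$ time using $O\bigl(N(\alpha+\sqrt{L/\lg\mu})\bigr)$ space. The first hit is found in $O(\mu)$ time.
\end{lemma}
\begin{proof}
Let $f=\lfloor(\lg\mu)/2\rfloor\ge\lg\lg n$. Write each $x$-coordinate with $D=\lceil\lg(n+1)/f\rceil$ digits of $f$ bits. Start with the points sorted by $y$, and let pass $u$ use the $u$th most significant digit of $x$. After $u$ passes the points are sorted by the tuple $(\text{digit }u,\dots,\text{digit }1,y)$.

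We have $D=O(\rho L/\lg\mu)$ and $Df=O(\lg n)$. Apply Lemma~\ref{lem:trace}, starting with two fast stages of ratio $O(\lceil\sqrt{L/\lg\mu}\rceil)$. A factor $\rho$ remains. For the three choices of $(\alpha,t)$ we cover it by, respectively,
\begin{itemize}
\item $\lceil1/\epsilon\rceil$ fast stages of ratio $\lceil\rho^\epsilon\rceil$,
\item $\lceil\lg\rho\rceil$ stages of ratio $2$, or
\item $\lceil1/\epsilon\rceil$ slow stages of ratio $\lceil\rho^\epsilon\rceil$.
\end{itemize}
This gives the claimed space and access time $O(t)$.

The $x$-range of the query rectangle splits into $O(2^fD)$ intervals, each consisting of the numbers with given first $u$ digits for some $u$. The hits in such an interval are consecutive after $u$ passes. Binary search finds their range in $O((t+D)\lg n)=O(\lg^2n)$ time. All the searches together take $O(2^f\lg^3n)=O(\mu)$ time, and each hit then takes $O(t)$ time.
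\end{proof}

\section{Long Patterns in LZ77 Space}

We now let all long levels share one range reporting structure. We separate primary from secondary occurrences as in~\cite{KU96}, and we try only a fraction of the splits of $P$ as in~\cite{BEGV18}. Placing the splits at anchors keeps the number of points at $O(z)$.

\begin{lemma}\label{lem:lz}
Using $O(z(\lg(n/z)+\lg^\epsilon n))$ expected space in total, the hits of any pattern of a long level can be found in $O(m/b+\occ)$ time.
\end{lemma}

The rest of this section proves the lemma. The periodic case is Lemma~\ref{lem:periodic}, so let $q$ be a cut of $P$ and let $\tau$ be its level. We keep Lemma~\ref{lem:long} with $\alpha=1$ on all long levels, which takes $O(\delta L)$ expected space by~\eqref{eq:sum} below. We use it only to find a first hit. If there is none, we stop. Otherwise we know one occurrence of $P$, so LCE queries apply to substrings of $P$.

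The \emph{borders} are the last position of each phrase and, in each copied part of length $\ell\ge1$, its $\lceil\ell/4\rceil$th, $\lceil\ell/2\rceil$th and $\lceil3\ell/4\rceil$th positions. There are at most $4z$ borders. An occurrence is \emph{primary} if it contains a border. Any other occurrence lies in a copied part of length at least $4m\ge16\tau$.

\subsection{Primary Occurrences}

\subsubsection{Data Structure}
Let $\theta$ be the level with $\lg^4n\le\theta<2\lg^4n$, so $\theta\le\tau$. A position $c$ is \emph{attached} to a border $y$ if either $c\in A_\theta$ and $|c-y|\le5\theta$, or $c$ is an endpoint of a $\theta$-run that has a position within distance $5\theta$ of $y$. By Lemma~\ref{lem:sparse}, the expected number of attached positions is $O(z)$.

For an attached position $c$, take the first border to which it is attached, and let $\ell(c)$ be the preceding border, or $-1$ if there is none. The \emph{left string} of $c$ is the reverse of $S[\ell(c)+1,c)$, which is empty if $c\le\ell(c)+1$. Its \emph{right string} is $S[c,n)$. We store the attached positions sorted by each of the two strings, and build Lemma~\ref{lem:range}(a) on the pairs of ranks.

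\subsubsection{Searching}
Apply Lemma~\ref{lem:walk} to each \emph{piece} $P[j\theta,(j+4)\theta)$ that fits in $P$. If it returns an anchor, add its offset in $P$ to a set $Q$. If it returns a periodic window, extend the period within $P$ by two LCE queries. If the period covers $P$, we switch to the periodic case and are done. Otherwise we add to $Q$ an endpoint of the extension strictly inside $P$.

Then $|Q|\le m/\theta$. Each element of $Q$ lies in its own piece or corresponds to an endpoint of a $\theta$-run. So any interval of length $O(\theta)$ contains $O(1)$ elements of $Q$.

For each $q'\in Q$, binary search with LCE queries finds the left strings that begin with the reverse of $P[0,q')$ and the right strings that begin with $P[q',m)$. For each position $c$ in the resulting rectangle, we output $c-q'$.

\subsubsection{Correctness}
Every output is an occurrence of $P$. Conversely, let $i$ be a primary occurrence and let $y_i$ be the first border at or after $i$. In this occurrence, some piece lies entirely within distance $5\theta$ of $y_i$. That piece contributes an offset $q'$ such that $c=i+q'$ is attached to $y_i$. Hence $\ell(c)<i$, and $i$ is output.

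\subsubsection{Complexity}
We claim that each occurrence $i$, primary or not, is output $O(1)$ times. Suppose it is output for $q'>0$, and let $c=i+q'$. Then $\ell(c)<i$, so $c$ is attached to $y_i$ or to a border $y<i$. In the latter case, since $y<i<c$, either $c$ is within $5\theta$ of $i$ or $c$ is an endpoint of a $\theta$-run that meets $[i,i+5\theta)$. So in all cases $c$ is within $5\theta$ of $i$ or $y_i$, or is an endpoint of one of the $O(1)$ $\theta$-runs that come this close to them. This leaves $O(1)$ choices of $q'\in Q$.

The total time is therefore $O((m/\theta)(\theta/b+\lg^3n)+\occ)=O(m/b+\occ)$.

\subsection{The Remaining Hits}

For a context $F$ of level $\tau$, let $c_F$ be the center of its leftmost occurrence. A dictionary maps $c_F$ to $F$. For each output $i$ above we look up $i+q$. The contexts found in this way are hits, and we call them \emph{seeds}.

We also store a graph on the contexts of level $\tau$. Suppose that $c_F$ lies in a copied part $[s,e)$ with $e-s\ge16\tau$ and shift $\Delta$, and that $c_F-\Delta\in A_\tau$. Then we add an edge from the context of $c_F-\Delta$ to $F$. The edge is \emph{open} for the query if
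\[
c_F-s\ge q\qquad\text{and}\qquad e-c_F\ge m-q.
\]

The hits are exactly the contexts reachable from seeds along open edges. Indeed, an open edge from a hit copies an occurrence of $P$ from $c_F-\Delta-q$ to $c_F-q$, so it leads to a hit. Conversely, let $F$ be a hit that is not a seed. The occurrence $c_F-q$ is not primary, so it lies in a copied part of length at least $16\tau$. Then $P$ also occurs at $c_F-\Delta-q$, and $c_F-\Delta\in A_\tau$ because $q$ is a cut. So $F$ has an open edge from a hit $F'$ with $c_{F'}<c_F$, and induction on $c_F$ finishes the argument.

For each edge, one of $c_F-s$ and $e-c_F$ is at least $8\tau>m$, so only one of the two conditions can fail. Each context keeps its outgoing edges in two lists according to which condition that is, sorted by decreasing value of the relevant quantity. The open edges form a prefix of each list. A graph search thus takes constant time per hit. It uses one visited bit per context, cleared after the query. The space is $O(N_\tau)$ per level, and Lemma~\ref{lem:lz} follows.

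\section{The Compressed Index}

A query finds a cut or a root in $O(1+m/b)$ time, computes the hits, and expands them in $O(\occ)$ time by Lemmas~\ref{lem:hits} and~\ref{lem:list}. Apart from the search for hits in the cut case, all of this takes word-optimal time and $O(\delta L)$ expected space.

\subsection{Trade-offs}

There are $O(\lg\lg n)$ short and medium levels. By Section~\ref{sec:context} they can be searched in $O(\mu+k)$ time with total expected space
\[
O(\delta\lg^\eta n\lg\lg n)=O(\delta\lg^\epsilon n).
\]
Each value of $\lfloor\lg\mu\rfloor$ is taken by $O(1)$ long levels. So the total expected space of Lemma~\ref{lem:long} is
\begin{equation}\label{eq:sum}
O\Bigl(\alpha\sum_\tau\delta_\tau+\delta\sum_{1\le j\le L}\sqrt{L/j}\Bigr)=O(\alpha\delta L).
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
For (i), use Lemma~\ref{lem:lz} on the long levels. The space bound follows from $\delta\le z$, $\delta L=O(z\lg(n/z))$ and $\lg^\epsilon n\le\lg^\epsilon z+\lg(n/z)$.

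For (ii), use Lemma~\ref{lem:long} with $(\alpha,t)=(\rho^\epsilon,1)$. The other levels fit because $\lg^\epsilon n\le L\rho^\epsilon$.

For (iii) and (iv), suppose first that $L\ge\sqrt{\lg n}$. Then $\delta\lg^\epsilon n\le\delta L$, and we use the other two choices in Lemma~\ref{lem:long}. Otherwise $\rho>\sqrt{\lg n}$, so $\lg\lg n=O(\lg\rho)$ and $\lg^\eta n\le\rho^\epsilon$. We then use Section~\ref{sec:grid} on every level, with Lemma~\ref{lem:range}(b) for (iii) and Lemma~\ref{lem:range}(c) for (iv).

Finally, fix random orders for which the space is at most twice its expectation. The query bounds hold for every choice of the orders.
\end{proof}

\subsection{Preprocessing}

By Markov's inequality, a choice of the orders is suitable with probability at least $1/2$. Every component can be built from its definition in expected polynomial time. We have not tried to optimize the construction. Once the index is built, queries are deterministic and always correct.

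\section{The Lower Bound}

We prove Thm.~\ref{thm:lower}. Let the index use $M$ cells. We may assume $M\le n$, so the address and contents of a cell take $O(\lg n)$ bits. We write the binary alphabet as $\{0,1\}$.

\subsection{The Hard Strings}

Let $N=\lfloor c_0\zeta\rfloor$ for a small constant $c_0>0$. Let $d=\lfloor\sqrt{\lg N}\rfloor$ and $B=\lceil(Nd^2)^{1/d}\rceil$. Then $\lg B=\Theta(d)$ and $Nd^2\le B^d=O(Nd^2)$. Choose \emph{rows} $X_1,\dots,X_N$ independently and uniformly from $[0,B)^{2d}$.

The \emph{codeword} of a pair $(j,x)\in[0,2d)\times[0,B)$ is $1110$ followed by a fixed-width binary representation of the pair, with a $0$ inserted after each bit. The string $S$ lists the codewords of $(0,X_a[0]),\dots,(2d-1,X_a[2d-1])$ for each row $a$, and is filled up to length $n$ with zeros. The rows take $O(N\lg N)$ bits, and a binary string of length $n'$ has $O(n'/\lg n')$ phrases~\cite{LZ76}. So if $c_0$ is small, the rows fit and $z\le\zeta$.

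For $0\le i\le d$ and $Y\in[0,B)^d$, the \emph{query} $(i,Y)$ is the pattern formed by the codewords of $(i,Y[0]),\dots,(i+d-1,Y[d-1])$. It has length $O(\lg n)$. Since $111$ appears only at the start of a codeword, the query occurs once for each row $a$ with $X_a[i,i+d)=Y$. Write $Q_{a,i}=(i,X_a[i,i+d))$. Row $a$ is \emph{isolated} if each of $Q_{a,0},\dots,Q_{a,d}$ occurs exactly once. This has probability at least $1-(d+1)N/B^d\ge1/2$.

\subsection{Linking Queries}

Fix the rows, and run each of the $(d+1)B^d$ queries for at most $t$ probes. A cell is \emph{heavy} if more than $\lg^4n$ queries probe it, and \emph{light} otherwise. There are at most $t(d+1)B^d/\lg^4n=o(N)$ heavy cells.

The \emph{trace} of a query lists the distinct light cells that it probes, in order. If the query halts and reports a single occurrence, we append the name of the row containing it. A trace has at most $t+1$ elements, and each element lies in at most $\lg^4n$ traces.

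Set
\[
\kappa=(d/2)^{1/(t+1)},\qquad p=\min\{1,\,48(t+1)^2/\kappa\},
\]
and sample each light cell independently with probability $p$. A query \emph{reaches} an element of its trace if all earlier elements are sampled. Two queries are \emph{linked} if they reach a common element. Each query is linked to at most $(t+1)\lg^4n$ queries. An index $i\in[0,d)$ of row $a$ is \emph{bridged} if $Q_{a,i'}$ and $Q_{a,i''}$ are linked for some $i'\le i<i''$.

\begin{lemma}\label{lem:bridge}
In an isolated row, at least $d/2$ indices are each bridged with probability at least $1/2$.
\end{lemma}
\begin{proof}
All traces of the row end with its name $a$, so the claim is clear if $p=1$. Let $p<1$, so $\kappa>48(t+1)^2$. Let $I$ be the set of indices that are bridged with probability less than $1/2$, and suppose that $|I|\ge d/2=\kappa^{t+1}$.

We first pass to a well-spread subfamily, as in proofs of sunflower lemmas~\cite{ALWZ21}. For a set $K$ of light cells, let $I_K$ contain those $i\in I$ for which the trace of $Q_{a,i}$ includes $K$. Choose $K$ inclusion-maximal subject to $|I_K|\ge\kappa^{-|K|}|I|$. Then $|K|\le t$ and $|I_K|\ge\kappa$. By maximality,
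\[
|I_{K\cup J}|\le\kappa^{-|J|}|I_K|\quad\text{for every $J$ disjoint from $K$.}
\]
For $i\in I_K$, consider the first element of the trace of $Q_{a,i}$ that lies in $K\cup\{a\}$, and let $T_i$ be the set of cells before it. Some element $v$ comes first for at least $|I_K|/(t+1)$ indices. Divide these indices into a lower half $I^-$ and an upper half $I^+$, each of size at least $|I_K|/(3(t+1))$.

For either half $I'$, let
\[
Z=\frac1{|I'|}\sum_{i\in I'}p^{-|T_i|}\,\mathbf 1[\text{all cells of $T_i$ are sampled}].
\]
Then $\E Z=1$, and $\E Z^2$ is the average of $p^{-|T_i\cap T_j|}$ over $i,j\in I'$. Bound this term by $\sum_{J\subseteq T_i\cap T_j}p^{-|J|}$. A nonempty $J\subseteq T_i$ is disjoint from $K$, so it is contained in $T_j$ for at most a fraction $3(t+1)\kappa^{-|J|}$ of the $j\in I'$. Therefore
\[
\E Z^2\le1+3(t+1)\Bigl(\bigl(1+\tfrac1{p\kappa}\bigr)^t-1\Bigr)\le1+\frac{6t(t+1)}{p\kappa}\le\frac98.
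\]
By Chebyshev's inequality, $\Pr[Z=0]\le1/8$. So with probability at least $3/4$, both halves contain an index whose query reaches $v$. In that event $\max I^-$ is bridged. This contradicts $\max I^-\in I$.
\end{proof}

Over the choice of the rows and the sample, the expected number of bridged pairs $(a,i)$ is thus at least $Nd/8$.

\subsection{Encoding the Rows}

We encode the rows in three self-delimiting parts.
\begin{enumerate}
\item The addresses and contents of the heavy cells and, separately, of the sampled cells. This takes $O(pM\lg n)+o(N\lg n)$ bits in expectation.
\item For each $Q_{a,i}$, its \emph{partner}: the query $Q_{a,i''}$ with the largest $i''>i$ that is linked to it, if there is one. We name the partner by its rank among all queries linked to $Q_{a,i}$. This takes $O(Nd\lg\lg n)=o(N\lg n)$ bits.
\item The digits $X_a[0,d)$ of every row, and the digit $X_a[d+i]$ for each unbridged pair $(a,i)$, written together as one number in base $B$.
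\end{enumerate}

The decoder simulates every query for up to $t$ probes, stopping when the query asks for a cell missing from part~1. This reveals all the elements that the query reaches, so the decoder knows all links.

It then recovers each row from left to right. When it needs $X_a[d+i]$, it already knows $Q_{a,0},\dots,Q_{a,i}$, and hence their partners. If $i$ is bridged, one of these partners is a query $Q_{a,i''}$ with $i<i''\le d$, which contains the digit. Otherwise no such partner exists, and the digit is read from part~3.

The rows have entropy $2Nd\lg B$, and the expected length of the encoding is at least this. Part~3 omits at least $Nd/8$ digits in expectation, and $d\lg B\ge\lg N=\Omega(\lg n)$. Parts~1 and~2 must make up for these $\Omega(N\lg n)$ bits, which forces $pM=\Omega(N)$. Hence
\[
M=\Omega(N\kappa/t^2)=\Omega\bigl(\zeta(\lg n)^{1/(2t+2)}/t^2\bigr),
\]
and Thm.~\ref{thm:lower} follows.

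\end{document}
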